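\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{de}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sn}{s^{-n}\#}
\newcommand{\delW}{\partial W}
\newcommand{\calH}{\mathcal{H}}

\title[A direct construction of pretty models]{A direct construction of pretty models for Poincar\'e duality pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cordova Bulens, Lambrechts and Stanley that a simply-connected compact manifold has a surjective pretty model when its boundary is $2$-connected and retracts rationally on its half-skeleton. The proof needs only a simply-connected boundary, and it includes a one-step construction of Poincar\'e duality CDGA models.
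\end{abstract}
\maketitle

\section{Introduction}

By the work of Sullivan \cite{Sul}, a simply-connected space of finite type is described rationally by a commutative differential graded algebra (CDGA), called a model of the space. Lambrechts and Stanley \cite{LS:PD} showed that for a simply-connected closed manifold the model can be chosen to satisfy Poincar\'e duality before passing to cohomology. With Cordova Bulens \cite{CLS} they introduced an analogue for a manifold with boundary, the \emph{pretty model}. It is a morphism of mapping cones
\begin{equation}\label{E:pretty}
\varphi\oplus\id\colon P\oplus_{\varphi^!}s\sn Q\longrightarrow Q\oplus_{\varphi\varphi^!}s\sn Q,
\end{equation}
where $P$ is a Poincar\'e duality CDGA in dimension $n$, $\varphi\colon P\to Q$ is a CDGA morphism and $\varphi^!$ is its adjoint (see Section \ref{S:pretty}). Such models have been applied to configuration spaces in \cite{CLS:compl} and \cite{CILW}. The latter paper also constructs models of a less restrictive kind for a larger class of manifolds.

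Our purpose is to give a simple proof of the main theorem of \cite{CLS}, in the following form.

\begin{theo}\label{T:main}
Let $(W,\delW)$ be a Poincar\'e duality pair, for example a compact manifold with boundary, such that $W$ and $\delW$ are simply-connected. If $\delW$ retracts rationally on its half-skeleton, then $(W,\delW)$ has a surjective pretty model.
\end{theo}

This is \cite[Theorem 6.6]{CLS} when $W$ is a manifold and $\delW$ is $2$-connected. (Our references to \cite{CLS} are to the arXiv version of May 2015.) The proof there starts by capping off $W$ algebraically, which gives a CDGA $B$ with Poincar\'e duality in cohomology. We start in the same way, and then replace the two substantial parts of the argument.
\begin{itemize}
\item The first part maps $B$ to a Poincar\'e duality CDGA $P$ without changing it in low degrees. In \cite{CLS} this is an induction, each stage of which runs the whole inductive construction of \cite{LS:PD} and a further extension. We obtain $P$ from one square-zero extension and one quotient (Proposition \ref{P:PD}). We do not use the theorem of \cite{LS:PD}; over $\BQ$ it becomes a corollary.
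\item The second part identifies \eqref{E:pretty} with a model of the pair. In \cite{CLS} one first finds a special model of the boundary, then compares dgmodules up to homotopy using the uniqueness of shriek maps \cite{LS:PE}, and finally promotes the comparison to CDGAs. We write down one strictly commutative square of CDGAs, which treats $W$ and $\delW$ together.
\end{itemize}
The only outside results in the proof of Theorem \ref{T:main} are the textbook facts of Section \ref{s:RHT}.

Several ingredients come from earlier work. Enlarging a CDGA and then dividing by the radical of its pairing, the ideal of \emph{orphans}, is the strategy of \cite{LS:PD}. Acyclic pairs of generators dual to given cochains appear in \cite[Lemma 5.8]{CLS} and in H\'ajek's proof of the Lambrechts--Stanley theorem by Hodge decompositions \cite{Haj1}. Closest to Proposition \ref{P:PD} is H\'ajek's recent simplification \cite[Proposition 2.1 and Remark 2.2]{Haj2}. He adjoins pairs dual to a full complement of the cocycles, one degree at a time, and after each adjunction corrects the complement towards a Hodge decomposition. What we add is that, for a $1$-connected CDGA, all these pairs can be adjoined at once, and that the orphans are then acyclic for degree reasons, with no correction to make. In Section \ref{S:half}, Lemma \ref{L:model}, the map $g$, and the degree argument for multiplicativity are adapted from the treatment of the boundary in \cite[Proposition 6.5]{CLS}. Orientations related by a Stokes formula are used in \cite{CILW}.

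The paper is organized as follows. Sections \ref{S:CDGA} and \ref{S:pretty} contain conventions and definitions. Section \ref{S:PD} constructs Poincar\'e duality CDGAs, and Section \ref{S:half} proves Theorem \ref{T:main}. In Section \ref{S:examples} we recover the two other families of pretty models found in \cite{CLS}.

\section{CDGAs, dgmodules, and mapping cones}\label{S:CDGA}

\subsection{Rational homotopy theory}\label{s:RHT}
We work over $\BQ$, and CDGAs are non-negatively graded. A CDGA $A$ is \emph{connected} if $A^0=\BQ$, and \emph{$1$-connected} if also $A^1=0$. A \emph{model} of a space $X$ is a CDGA joined to $A_{PL}(X)$ by a zigzag of quasi-isomorphisms. Models of maps are defined likewise, by zigzags of commutative squares, and a model of a pair is a model of its inclusion map. We use three standard facts about Sullivan algebras \cite[\S\S12 and 14]{FHT}.
\begin{itemize}
\item[(S1)] Let $\rho\colon C\to C'$ be a CDGA morphism, with $C$ $1$-connected, and with $C$ and $\Ho(C')$ of finite type. Suppose that $\Ho(\rho)$ is bijective in degrees $\leq h$ and injective in degree $h+1$, where $h\geq1$. Then $\rho$ extends to a quasi-isomorphism $C\otimes\wedge V\to C'$ from a relative Sullivan algebra, with $V$ of finite type and $V^{\leq h}=0$. (In the usual construction, generators of degree $k$ are added only for the cokernel in $\Ho^k$ and the kernel in $\Ho^{k+1}$.) The case $C=\BQ$, $h=1$ gives the minimal model of $C'$.
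\item[(S2)] The pushout of a quasi-isomorphism $C\to C''$ along a relative Sullivan algebra $C\to C\otimes\wedge V$ is a quasi-isomorphism.
\item[(S3)] If $M$ is a Sullivan model of $Y$ and $A$ is any model of $X$, then each map $X\to Y$ has a model $M\to A$. (This follows from the lifting lemma, since homotopic morphisms are weakly equivalent.)
\end{itemize}

All we require of a \emph{Poincar\'e duality pair} $(W,\delW)$ in dimension $n$ is that its rational cohomology be finite-dimensional, and that there be a linear form $\int\colon\Ho^n(W,\delW)\to\BQ$ for which the pairings
\begin{align}
\Ho^k(W,\delW)\otimes\Ho^{n-k}(W)&\to\BQ,& x\otimes y&\mapsto\textstyle\int xy,\label{E:Lef}\\
\Ho^k(\delW)\otimes\Ho^{n-1-k}(\delW)&\to\BQ,& x\otimes y&\mapsto\textstyle\int\delta(xy)\label{E:Poi}
\end{align}
are nondegenerate for all $k$. Here $\delta$ is the connecting homomorphism. Compact oriented manifolds are examples \cite[\S3.3]{Hat}.

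If $\psi\colon R\to A$ is a surjective model of the pair, then $\Ho(\ker\psi)\cong\Ho(W,\delW)$, compatibly with $\delta$ and with the action of $\Ho(R)\cong\Ho(W)$. Indeed, the kernel of a surjection is quasi-isomorphic, as a dgmodule, to its desuspended mapping cone, and the latter is invariant under weak equivalences.

\subsection{Duals and mapping cones}
We write actions on the right and obtain left actions from the Koszul rule. The suspension $sM$ of a dgmodule has $(sM)^k=M^{k+1}$, $d(sx)=-s\,dx$ and $(sx)a=s(xa)$. For a CDGA $A$, an element $\alpha$ of degree $k$ of the dgmodule $\sn A$ is a linear form on $A^{n-k}$, and
\begin{equation}\label{E:dual}
(\alpha a)(x)=\alpha(ax),\qquad (d\alpha)(x)=-(-1)^{|\alpha|}\alpha(dx).
\end{equation}
A linear form defined in one degree is always extended by zero to the others.

The mapping cone of an $A$-dgmodule morphism $f\colon M\to A$ is the dgmodule $A\oplus_f sM$ with differential
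\[
d(a,sx)=(da+f(x),-s\,dx).
\]
It carries the \emph{semi-trivial} product, given by the product of $A$, the action of $A$ on $sM$, and $sM\cdot sM=0$. The Leibniz rule is automatic except on products $sx\cdot sy$, where it amounts to $f(x)y=xf(y)$. When this identity holds, $f$ is called \emph{balanced} and the cone is a CDGA.

\section{Pretty models}\label{S:pretty}

In this section we recall the definition of the models to be constructed. By an \emph{orientation} in degree $n$ of a CDGA $A$ we mean a linear form $\epsilon\colon A^n\to\BQ$ with $\epsilon d=0$. Its \emph{pairing} $(x,y)\mapsto\epsilon(xy)$ is graded symmetric and satisfies
\begin{equation}\label{E:parts}
\epsilon(dx\cdot y)=-(-1)^{|x|}\epsilon(x\cdot dy).
\end{equation}

\begin{de}
A \emph{Poincar\'e duality CDGA} in dimension $n$ is a connected finite-dimensional CDGA $P$ with an orientation $\epsilon_P$ in degree $n$ whose pairing is nondegenerate.
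\end{de}

Nondegeneracy says that $x\mapsto\epsilon_P(x\cdot-)$ is an isomorphism of dgmodules $P\cong\sn P$. A CDGA morphism $\varphi\colon P\to Q$ therefore determines a $P$-dgmodule morphism $\varphi^!\colon\sn Q\to P$ by
\begin{equation}\label{E:shriek}
\epsilon_P(\varphi^!(\alpha)\cdot x)=\alpha(\varphi(x))\qquad(x\in P).
\end{equation}
Since $P$ acts on $\sn Q$ through $\varphi$, the map $\varphi^!$ is balanced whenever $\varphi\varphi^!$ is.

\begin{de}[{\cite[Definition 3.1]{CLS}}]
If $\varphi\varphi^!$ is balanced, the CDGA morphism \eqref{E:pretty} is the \emph{pretty model} associated to $\varphi$. It is a \emph{surjective pretty model} if $\varphi$ is onto.
\end{de}

\section{Poincar\'e duality CDGAs in one step}\label{S:PD}

In this section we pass from duality in cohomology to duality on cochains. The following statement is \cite[Proposition 5.5]{CLS} with control in a few more degrees, and without the hypotheses $n\geq7$ and $d(B^2)=0$. Removing the second one is what allows a boundary that is only simply-connected.

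\begin{prop}\label{P:PD}
Let $B$ be a $1$-connected CDGA of finite type, with an orientation $\epsilon$ in degree $n$ whose pairing is nondegenerate on $\Ho(B)$. Then there are a Poincar\'e duality CDGA $P$ in dimension $n$ and a CDGA quasi-isomorphism $\lambda\colon B\to P$, with $\epsilon_P\lambda=\epsilon$, which is injective in degrees $\leq\frac n2$ and bijective in degrees $<\frac n2-1$.
\end{prop}

Applying this to a minimal model gives the rational case of the main theorem of \cite{LS:PD}.

\begin{cor}\label{C:LS}
A CDGA whose cohomology is a $1$-connected Poincar\'e duality algebra is weakly equivalent to a Poincar\'e duality CDGA.\qed
\end{cor}

\begin{proof}[Proof of Proposition \ref{P:PD}]
Choose a graded complement $C$ of the cocycles in $B$, and a graded complement $\calH$ of the coboundaries in the cocycles. Then $B=\calH\oplus L\oplus N$ as a complex, where
\[
L=C^{\leq n/2}\oplus d(C^{\leq n/2}),\qquad N=C^{>n/2}\oplus d(C^{>n/2})
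\]
are acyclic. Let $U\subset\sn B$ be the subcomplex of forms that vanish on $\calH\oplus N$. It is dual to $L$, so it is finite-dimensional, acyclic, and concentrated in degrees $\geq\frac n2-1$. These degrees are positive unless $n\leq2$, in which case $U=0$ because $C^{\leq1}=0$.

Make $\BQ\oplus U$ a CDGA by setting $U\cdot U=0$, and put
\[
\hat B=(\BQ\oplus U)\otimes B=B\oplus(U\otimes B),\qquad
\hat\epsilon(b+u\otimes b')=\epsilon(b)+u(b').
\]
The CDGA $\hat B$ is connected, and $\hat\epsilon$ is an orientation by \eqref{E:dual}. The inclusion $B\to\hat B$ is a quasi-isomorphism and is bijective in degrees $<\frac n2-1$.

Identify $U$ with $U\otimes1$ and consider the finite-dimensional subcomplex
\[
S=\calH\oplus L\oplus U\subset\hat B.
\]
The pairing of $\hat\epsilon$ is nondegenerate on $S$. Indeed, if $h+l+u$ is orthogonal to $S$, then pairing it with $U$ gives $l=0$, next pairing it with $\calH$ gives $h=0$, and finally pairing it with $L$ gives $u=0$. Hence $\hat B=S\oplus S^\perp$. By \eqref{E:parts} this is a direct sum of complexes, so
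\[
S^\perp\cong\hat B/S\cong N\oplus(U\otimes B^{\geq2}).
\]
Thus $S^\perp$ is acyclic and concentrated in degrees $>\frac n2$.

A product of two elements of $S^\perp$ has degree $>n$. So $S^\perp$ is orthogonal to itself as well as to $S$, that is,
\[
S^\perp=\{x\in\hat B:\hat\epsilon(xy)=0\text{ for all }y\in\hat B\}.
\]
This is a differential ideal on which $\hat\epsilon$ vanishes. The oriented CDGA $P=\hat B/S^\perp$ has the same pairing as $S$, so it is a Poincar\'e duality CDGA. The projection $\hat B\to P$ is a quasi-isomorphism and is bijective in degrees $\leq\frac n2$. The composite $\lambda\colon B\to\hat B\to P$ has the required properties.
\end{proof}

\section{Pairs whose boundary retracts rationally on its half-skeleton}\label{S:half}

In this section we prove Theorem \ref{T:main}. Its hypothesis has the following meaning.

\begin{de}[{\cite[Definition 6.1]{CLS}}]\label{D:half}
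A simply-connected Poincar\'e duality space of dimension $n-1$ \emph{retracts rationally on its half-skeleton} if there is a morphism of connected CDGAs $\rho\colon Q'\to A'$ such that $A'$ is a model of the space, $\Ho^{\geq n/2-1}(Q')=0$, and $\Ho(\rho)$ is bijective in degrees $\leq\frac n2$.
\end{de}

Since $\Ho^0(Q')\neq0$, this forces $n\geq3$. Fix a pair $(W,\delW)$ of dimension $n$ as in Theorem \ref{T:main}.

\begin{lem}\label{L:model}
The pair has a surjective model $\psi\colon R\to A$ such that $R$ is $1$-connected of finite type, and $Q:=A^{\leq n/2}$ is a sub-CDGA of $A$ with $Q^{\geq n/2-1}=0$.
\end{lem}

\begin{proof}
Take $\rho\colon Q'\to A'$ as in Definition \ref{D:half}. Since $\Ho(Q')$ is $1$-connected and finite-dimensional, we may replace $Q'$ by its minimal model, which is $1$-connected of finite type. By (S1) with $h=\lfloor n/2\rfloor$, the space $\delW$ has a model $Q'\otimes\wedge V$ with $V$ of finite type and $V^{\leq n/2}=0$.

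Let $m$ be the largest integer $<\frac n2-1$. Let $Q$ be the quotient of $Q'$ by the differential ideal spanned by $(Q')^{>m}$ and a complement of the cocycles in $(Q')^m$. As $\Ho^{>m}(Q')=0$, the map $Q'\to Q$ is a quasi-isomorphism. By (S2), the pushout $A=Q\otimes\wedge V$ is a model of $\delW$. It is $1$-connected of finite type, and $A^{\leq n/2}=Q$.

By (S3), the pair has a model $M\to A$ with $M$ the minimal model of $W$. Extend it to a surjection on $R=M\otimes\wedge(Y\oplus dY)$, where $Y$ is a copy of $A^{\geq2}$ mapped identically to $A^{\geq2}$.
\end{proof}

Set $K=\ker\psi$ and $B=\psi^{-1}(Q)$, so that $K\subset B\subset R$. Then $B$ is a $1$-connected CDGA of finite type, and
\begin{equation}\label{E:degrees}
B^k=R^k\quad\text{for }k\leq\tfrac n2,\qquad B^k=K^k\quad\text{for }k\geq\tfrac n2-1.
\end{equation}
Choose a linear form $\epsilon\colon R^n\to\BQ$ with $\epsilon(x)=\int[x]$ for every cocycle $x\in K^n$. Since $\epsilon d$ vanishes on $K$, there is a unique linear form $\eta\colon A^{n-1}\to\BQ$ satisfying the Stokes formula
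\begin{equation}\label{E:Stokes}
\epsilon(dr)=\eta(\psi(r))\qquad(r\in R).
\end{equation}
As $\eta d\psi=\epsilon d^2=0$, the form $\eta$ is an orientation of $A$. By \eqref{E:Stokes} it induces $\int\circ\,\delta$ in cohomology.

\begin{lem}\label{L:B}
The restriction of $\epsilon$ to $B$ is an orientation whose pairing is nondegenerate on $\Ho(B)$.
\end{lem}

\begin{proof}
We have $\epsilon(dB)=\eta(Q)=0$, because $Q^{n-1}=0$. For $k\geq\frac n2$, the maps $\Ho^k(K)\to\Ho^k(B)$ and $\Ho^{n-k}(B)\to\Ho^{n-k}(R)$ are isomorphisms by \eqref{E:degrees}. They identify the pairing on $\Ho^k(B)\otimes\Ho^{n-k}(B)$ with \eqref{E:Lef}. The case $k<\frac n2$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\lambda\colon B\to P$ be given by Lemma \ref{L:B} and Proposition \ref{P:PD}. Define $\varphi$ as the composite
\[
P\longrightarrow P/P^{\geq n/2-1}\cong B/B^{\geq n/2-1}\stackrel{\psi}{\longrightarrow}Q.
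\]
It is a surjective CDGA morphism, and $\varphi\lambda=\psi|_B$. Since $\sn Q$ lies in degrees $>\frac n2+1$, the map $\varphi\varphi^!$ is zero, hence balanced. It remains to construct CDGA quasi-isomorphisms $F$ and $G$ making the following square commute:
\begin{equation}\label{E:square}
\vcenter{\xymatrix@C=4em{
R\ar[r]^-{\psi}\ar[d]_{F}&A\ar[d]^{G}\\
P\oplus_{\varphi^!}s\sn Q\ar[r]^-{\varphi\oplus\id}&Q\oplus s\sn Q.}}
\end{equation}

\emph{Definition of $F$.}
There is a linear map $f\colon R\to P$ of degree $0$ that extends $\lambda$ and satisfies
\begin{equation}\label{E:f}
\epsilon_P(f(r)\cdot\lambda(x))=\epsilon(rx)\qquad(r\in R,\ x\in B).
\end{equation}
Indeed, for $r\in B$ this holds because $\epsilon_P\lambda=\epsilon$. Now let $r$ run through a homogeneous basis of a complement of $B$. Then $|r|>\frac n2$, so $\lambda$ is injective on $B^{n-|r|}$. The form $x\mapsto\epsilon(rx)$ therefore extends to $P^{n-|r|}$, where it is the pairing with some element $f(r)$.

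Define $g\colon A\to\sn Q$, of degree $1$, by $g(a)(q)=\eta(aq)$. From $\eta(Q)=0$, \eqref{E:dual} and \eqref{E:parts} we get
\begin{equation}\label{E:g}
g(Q)=0,\qquad g(aq)=g(a)q,\qquad g(da)=-d\,g(a)
\end{equation}
for $a\in A$ and $q\in Q$. Set
\[
F(r)=\bigl(f(r),\,s\,g\psi(r)\bigr).
\]
In particular $F(b)=(\lambda(b),0)$ for $b\in B$.

\emph{The map $F$ is a CDGA morphism.}
We claim that, for homogeneous $r\in R$ and $b\in B$,
\begin{equation}\label{E:claim}
f(dr)=d f(r)+\varphi^!g\psi(r),\qquad f(rb)=f(r)\lambda(b).
\end{equation}
Both identities are clear if $r\in B$, and so is the second if $|b|=0$. In the remaining cases $|r|>\frac n2$, and they are identities in degrees $>\frac n2+1$. As $\lambda$ is onto in the complementary degrees, it suffices to pair them with $\lambda(x)$ for $x\in B$. By \eqref{E:parts}, \eqref{E:shriek}, \eqref{E:f} and the Stokes formula,
\begin{align*}
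\epsilon_P\bigl((df(r)+\varphi^!g\psi(r))\cdot\lambda(x)\bigr)
&=-(-1)^{|r|}\epsilon(r\cdot dx)+\eta(\psi(rx))\\
&=-(-1)^{|r|}\epsilon(r\cdot dx)+\epsilon(d(rx))\\
&=\epsilon(dr\cdot x)=\epsilon_P(f(dr)\cdot\lambda(x)).
\end{align*}
Also, both $f(rb)$ and $f(r)\lambda(b)$ pair with $\lambda(x)$ to give $\epsilon(rbx)$. This proves the claim.

By \eqref{E:g}, \eqref{E:claim} and $\varphi\lambda=\psi|_B$, the map $F$ commutes with the differentials, and $F(rr')=F(r)F(r')$ whenever one factor lies in $B$. If neither of the homogeneous factors does, then both have degree $>\frac n2$. In that case both sides vanish, since the target of $F$ is zero in degrees $>n$.

\emph{Definition of $G$.}
The CDGA morphism $(\varphi\oplus\id)F$ sends $b\in B$ to $(\psi(b),0)$. It thus vanishes on $K$, and induces a CDGA morphism $G$ on $A=R/K$ for which \eqref{E:square} commutes. This morphism is the identity on $Q$, and its second component is $sg$.

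\emph{The maps $F$ and $G$ are quasi-isomorphisms.}
They restrict to the quasi-isomorphisms $\lambda\colon B\to P$ and $\id\colon Q\to Q$. On the quotient complexes both induce
\[
sg\colon R/B\cong A/Q\longrightarrow s\sn Q.
\]
By the five lemma it is enough to show that the resulting maps
\[
\Ho^k(A/Q)\longrightarrow\operatorname{Hom}(\Ho^{n-1-k}(Q),\BQ)
\]
are bijective. For $k\leq\frac n2$ both sides are zero. Let $k>\frac n2$. Since $A=Q\oplus A^{>n/2}$ as a complex, we have $\Ho^k(A/Q)=\Ho^k(A)$ and $\Ho^{n-1-k}(Q)=\Ho^{n-1-k}(A)$. The map is then the adjoint of the nondegenerate pairing \eqref{E:Poi}.
\end{proof}

\section{Complements of subpolyhedra and disk bundles}\label{S:examples}

For completeness, in this section we derive the two other existence results of \cite{CLS}. The first is a special case of Theorem \ref{T:main}.

\begin{cor}
Let $M$ be a simply-connected closed PL manifold of dimension $n$, and let $X$ be a simply-connected compact subpolyhedron with $n\geq2\dim X+3$. Let $W$ be the closure of the complement of a regular neighborhood $T$ of $X$. Then $(W,\delW)$ has a surjective pretty model.
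\end{cor}

\begin{proof}
Since $X$ has codimension at least $3$, general position shows that $W\simeq M\setminus X$ and $\delW=\partial T\simeq T\setminus X$ are simply-connected. As $\dim X<\frac n2-1$, we have $\Ho^{\geq n/2-1}(T)=0$. By duality $\Ho^k(T,\partial T)=0$ for $k\leq\frac n2+1$, so $\Ho^k(T)\to\Ho^k(\partial T)$ is bijective for $k\leq\frac n2$. A model of $\partial T\hookrightarrow T$ between minimal models therefore satisfies Definition \ref{D:half}.
\end{proof}

The second follows from Corollary \ref{C:LS}, using the algebra written down in \cite[Theorem 4.1]{CLS}.

\begin{cor}
If $\xi$ is a vector bundle of even rank over a simply-connected Poincar\'e duality space, then the pair $(D\xi,S\xi)$ of its disk and sphere bundles has a surjective pretty model.
\end{cor}

\begin{proof}
Let $2k$ be the rank, and let $Q$ be a Poincar\'e duality model of the base, in dimension $n-2k$. If $k=0$ then $S\xi$ is empty and we take $Q\to0$. Otherwise let $e\in Q^{2k}$ represent the Euler class, so that $Q\to(Q\otimes\wedge z,\,dz=e)$ is a model of the pair \cite[\S15]{FHT}. With $t$ a cocycle of degree $2k$, put
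\[
P=Q[t]/(t^2-et),\quad\epsilon_P(q+tq')=\epsilon_Q(q'),\quad\varphi(q+tq')=q+eq'.
\]
In $P=Q\oplus tQ$ the first summand is orthogonal to itself and dual to the second, so $P$ is a Poincar\'e duality CDGA in dimension $n$.

The $Q$-dgmodule $\sn Q$ is free on the cocycle $\epsilon_Q$, of degree $2k$. Since $tx=t\varphi(x)$ for $x\in P$, formula \eqref{E:shriek} gives $\varphi^!(\epsilon_Q)=t$. Hence $\varphi\varphi^!(\epsilon_Q\cdot q)=eq$, and this map is balanced because $2k$ is even. Writing $z=s\epsilon_Q$, the pretty model is
\[
(P\oplus zQ,\ dz=t)\longrightarrow(Q\oplus zQ,\ dz=e).
\]
The inclusion of $Q$ in its source is a quasi-isomorphism, since the quotient $tQ\oplus zQ$ is the cone of an isomorphism. Composing with this inclusion gives the model of $(D\xi,S\xi)$ above.
\end{proof}

\end{document}
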